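\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thmmain}{Theorem}
\renewcommand{\thethmmain}{\Alph{thmmain}}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\title{A linear degree bound in Forster's conjecture}
\author{Claude}
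\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ideal of a smooth subvariety of $\mathbb{A}^n$ of degree $d$ is generated by polynomials of degree at most $d$. As conjectured by O. Forster and proved by A. Sathaye and N. Mohan Kumar in 1978, it is also generated by $n$ polynomials. The second statement comes with no control of the degrees.

We prove that there are $n$ generators of degree at most $n^3d$ in characteristic zero, and at most $n^5d$ in any characteristic. The linear growth in $d$ is optimal, and for $n-1$ generators there is no bound at all, even when they exist. We also prove that the zero set of polynomials of degree at most $\delta$ in $n$ variables is the zero set of $n$ polynomials of degree at most $(n+1)(\delta+1)^3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be the polynomial ring in $n$ variables over an algebraically closed field $\K$. For a nonzero ideal $I\subseteq R$ and an integer $r\geq 1$, we put
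\[
\gd_r I:=\min\{a\mid I\text{ is generated by $r$ polynomials of degree at most $a$}\},
\]
with $\gd_rI=\infty$ if $r$ generators do not suffice. The \textit{generating degree} of $I$ is $\gd I:=\min_r\gd_rI$. For a variety $X\subsetneq\A^n$ with ideal $I_X$, we write $\gd_rX$ and $\gd X$ for $\gd_rI_X$ and $\gd I_X$. The degree of $X$ is the degree of its closure in $\PP^n$.

The number of equations of a variety and their degrees have mostly been studied separately. Kronecker showed that every algebraic set in $\A^n$ is an intersection of $n+1$ hypersurfaces. In 1972 and 1973, U. Storch, and D. Eisenbud and E. G. Evans, lowered this number to $n$ (\cite{St}, \cite{EE1}). For ideals, O. Forster proved in 1964 that $I_X$ has $n+1$ generators when $X$ is smooth, and he conjectured that $n$ are enough (\cite{F}). Curves in $\A^3$ were treated by S. S. Abhyankar and M. P. Murthy (\cite{A}, \cite{Mur}). In 1978, A. Sathaye and N. Mohan Kumar proved the conjecture, in a more general form proposed by Eisenbud and Evans (\cite{EE2}, \cite{Sa}, \cite{MK}). Writing $\mu$ for the minimal number of generators, they showed that a nonzero ideal $I$ has $n$ generators if
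\begin{equation}\label{FS}
\mu(I_\fp)+\dim R/\fp\leq n\quad\text{for all primes }\fp\supseteq I.
\end{equation}
This condition holds for every local complete intersection.

For the degrees, the Chow form gives $\gd X\leq\deg X$ when $X$ is smooth (\textit{cf.} \cite{M2}). Smoothness is needed, since J. McCullough and I. Peeva showed that in general $\gd X$ has no polynomial bound in terms of $\deg X$ (\cite{MP}). In 2004, C. Blanco, G. Jeronimo, and P. Solern\'o considered both measures together. For smooth $X$, they constructed $(n-\dim X)(1+\dim X)$ generators of degree at most $\deg X$ (\cite{BJS}). Taking general linear combinations gives $\gd_{n+1}X\leq \deg X$.

The step from $n+1$ to $n$ is of a different nature. In general, $n$ linear combinations have common zeros outside $X$, and the B\'ezout bound for their number is $(\deg X)^n$. Mohan Kumar's proof uses the Quillen--Suslin theorem, whose effective versions have degree bounds exponential in $n$ (\cite{FG}). To our knowledge, no bound for $\gd_nX$ that is polynomial in $n$ and $\deg X$ was known. We determine the optimal order of growth in the degree.

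\begin{thmintro}
Let $X\subsetneq\A^n$ be a smooth variety of degree $d$, and let $\delta=\gd X$. Then
\[
\gd_nX\leq\begin{cases}\min\{n^3d,\ 3n^3\delta^2\}&\text{if }\operatorname{char}\K=0,\\ \min\{n^5d,\ 3n^6\delta^2\}&\text{if }\operatorname{char}\K>0.\end{cases}
\]
\end{thmintro}

Without any smoothness, the same method makes the theorems of Storch, Eisenbud--Evans, Sathaye, and Mohan Kumar effective, with an exponent that does not depend on $n$.

\begin{thmintro}
Let $I\subseteq R$ be a nonzero ideal generated in degree at most $\delta$. Then $I$ contains $n$ polynomials of degree at most $(n+1)(\delta+1)^3$ whose common zero set is $V(I)$. If $I$ satisfies \eqref{FS}, then they can be chosen to generate $I$.
\end{thmintro}

A smooth hypersurface of degree $d$ in a linear subspace has $\gd X\geq d$. Hence the linear growth in Theorem A is optimal in every dimension and codimension. The next result shows that the exponent of $\delta$ in Theorem A and the number of generators cannot be lowered either.

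\begin{thmintro}
Let $\K=\CC$.
\begin{enumerate}
\item Let $X\subseteq\A^2$ consist of $d$ points whose $2d$ coordinates are algebraically independent over $\Q$. Then $\gd X\leq\lceil\sqrt{2d}\,\rceil$, while $\gd_2X\geq d/3$.
\item For all $n\geq3$ and $a\geq 1$, there is a smooth irreducible curve $X\subseteq\A^n$ of degree $5$ with $a<\gd_{n-1}X<\infty$.
\end{enumerate}
\end{thmintro}

For smooth complex varieties of degree $d\geq5$ in $\A^n$ with $n\geq 3$, the upper bounds can be summarized as follows. The last entry refers to varieties that do have $n-1$ generators, and it occurs already for $d=5$.
\[
\begin{array}{|c|c|c|c|}
\hline
\text{number of generators}&n+1&n&n-1\\ \hline
\text{degree bound}&d&n^3d&\text{none}\\ \hline
\end{array}
\]

The proof of Theorem A uses a projection from a point, that is, the elimination of one variable $t$. We first show that $I_X$ is generated by polynomials of degree at most $d$ whose degree in $t$ is less than $n$ (Lemma \ref{chow}). We then take $n$ general equations of this kind and send their unwanted zeros to infinity by a substitution $t\mapsto t+e\cdot(t_0-t)$, where $e$ does not involve $t$ (Proposition \ref{removal}). Substitutions of this type are a standard device for modules over polynomial rings (\textit{cf.} \cite{L}). What is new is the control of degrees. Because the degree in $t$ is small, $e$ can be chosen of degree linear in $d$, however many unwanted zeros there are, and the substitution costs only a further factor of $n$.

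Throughout, a variety is a nonempty reduced equidimensional closed subscheme, not necessarily irreducible. We write $R=A[t]$ with $A=\K[x_1,\dots,x_{n-1}]$, and $\pi:\A^n\to\A^{n-1}$ for the projection $(x,t)\mapsto x$. The fibers of $\pi$ are called \textit{vertical lines}, and $P\in\PP^n$ is their common point at infinity. The word degree refers to the total degree, and $\deg_t$ is the degree in $t$.

\section{Preliminaries}

\noindent\textit{2.1.} \textbf{General linear combinations.}
We begin with the usual dimension count behind Forster's bound, together with some information on the position of the unwanted zeros.

\begin{lem}\label{general}
Let $I$ be a nonzero proper ideal generated by a finite-dimensional vector space $E\subseteq R$, and put $X=V(I)$. Let $f_1,\dots,f_n\in E$ be general, and put $Z=V(f_1,\dots,f_n)\setminus X$. Then $Z$ is finite, and the following hold.
\begin{enumerate}
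\item If $I$ satisfies \eqref{FS}, then $f_1,\dots,f_n$ generate $I$ at every point of $X$.
\item Suppose that $\dim X\leq n-2$ and that $E$ contains $g,gx_1,\dots,gx_{n-1},gt$ for some $g\neq0$. Let $\tau=\max\{\deg_tf\mid f\in E\}$. Then for every $z\in Z$:
\begin{enumerate}
\item the Jacobian determinant of $f_1,\dots,f_n$ is nonzero at $z$;
\item the coefficient of $t^\tau$ in some $f_i$ is nonzero at $\pi(z)$;
\item $z$ is the only common zero of $f_1,\dots,f_n$ on its vertical line.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
The set $\mathcal Z=\{(z,f)\in(\A^n\setminus X)\times E^n\mid f(z)=0\}$ is a vector bundle over $\A^n\setminus X$. It is irreducible of dimension $\dim E^n$. Hence its general fiber over $E^n$ is finite and avoids any given proper closed subset of $\mathcal Z$.

(1) By \eqref{FS}, the points $z\in X$ with $\dim_\K I/\fm_zI=j$ form a set of dimension at most $n-j$. For such a point, the tuples that do not span $I/\fm_zI$ have codimension $n-j+1$ in $E^n$. So a general tuple spans $I/\fm_zI$ for all $z\in X$, and Nakayama's lemma applies.

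(2) The failure of (a) is a closed condition on $\mathcal Z$. It is a proper one: if $g(z)\neq 0$, then multiplying $g$ by affine coordinates centered at $z$ gives a tuple satisfying (a).

The failure of (b) is also a closed condition. To see that it is proper, choose a vertical line on which $g$ is not identically zero and for which taking the coefficient of $t^\tau$ is a nonzero linear form on $E$. Choose distinct points $z,z'$ on this line where $g\neq0$. Since $g,gt\in E$, the evaluations at $z$ and $z'$ have different kernels in $E$. One of these two hyperplanes is not the kernel of the above linear form.

The conditions $g(z)=0$ and $\pi(z)\in\overline{\pi(X)}$ define proper closed subsets as well. So $g$ has no zero on $Z$, and no vertical line meets both $Z$ and $X$. Finally, the pairs of distinct points of $\{g\neq0\}$ on a common vertical line form a family of dimension $n+1$, and each pair imposes $2n$ independent conditions on $E^n$. As $n\geq2$, we have $2n>n+1$, which gives (c).
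\end{proof}

\noindent\textit{2.2.} \textbf{Fibers of general projections.}
In characteristic zero, the following bound on the lengths of fibers is known from J. Mather's work on generic projections (\cite{Ma}; see also \cite{R}, \cite{GP}), and the argument below is a version of his. In positive characteristic, we replace lines by polynomial curves of bounded degree.

\begin{lem}\label{coordinates}
Let $X\subseteq\A^n$ be a smooth variety of codimension $c\geq2$. Put
\[
k=\left\lfloor\frac{n-1}{c-1}\right\rfloor,\qquad \kappa=\begin{cases}1&\text{if }\operatorname{char}\K=0,\\ k&\text{if }\operatorname{char}\K>0.\end{cases}
\]
Then there is $\gamma\in\K[t]^{n-1}$ of degree at most $\kappa$ such that the image $X'$ of $X$ under the automorphism $\sigma(x,t)=(x-\gamma(t),t)$ has the following properties.
\begin{enumerate}
\item Every vertical line meets $X'$ in a scheme of length at most $k$.
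\item $I_{X'}$ contains a polynomial of degree at most $\kappa\gd X$ whose leading form does not vanish at $P$. In particular, $P$ is not in the closure of $X'$.
\item $\deg X'\leq\kappa\deg X$ and $\gd X'\leq\kappa\gd X$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $j=k+1$, so that $j(c-1)>n-1$. Let $H$ be the scheme of pairs $(\gamma,p)$, where $\gamma\in\K[t]^{n-1}$ has degree at most $\kappa$, the polynomial $p\in\K[t]$ is monic of degree $j$, and
\[
f(\gamma(t),t)\equiv0\pmod p\quad\text{for all }f\in I_X.
\]
Let $\rho(\gamma,p)=\gamma-\gamma(0)$. This is a morphism from $H$ to an affine space of dimension $\kappa(n-1)$. If $\rho$ is not dominant, then (1) holds for general $\gamma$.

Fix $(\gamma,p)\in H$ and regard $O=\K[t]/(p)$ as an $R$-algebra via $x\mapsto\gamma(t)$. As $X$ is smooth, $N=\Hom_R(I_X,O)$ is a free $O$-module of rank $c$, generated by the $n$ partial derivatives. Define $\theta:O^{n-1}\to N$ and $\psi\in N$ by
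\[
\theta(v)(f)=\sum_iv_i\frac{\partial f}{\partial x_i},\qquad\psi(f)=\frac{f(\gamma(t),t)}{p}\bmod p.
\]
The tangent space of $H$ at $(\gamma,p)$ consists of the pairs $(\dot\gamma,\dot p)$ with $\deg\dot\gamma\leq\kappa$, $\deg\dot p<j$, and $\theta(\dot\gamma)=\dot p\,\psi$. Differentiating $f(\gamma(t),t)$ shows that $\partial/\partial t=p'\psi-\theta(\gamma')$ in $N$. Therefore
\begin{equation}\label{Ngen}
N=\theta(O^{n-1})+O\psi.
\end{equation}

Suppose first that $\kappa=k$. Then $(\dot\gamma,\dot p)$ ranges over $O^{n-1}\oplus O$. By \eqref{Ngen}, the tangent space has dimension $j(n-1)-j(c-1)<k(n-1)$. So $\rho$ is not dominant.

Next suppose that $\operatorname{char}\K=0$ and that $\rho$ is dominant. By generic smoothness, we can choose $(\gamma,p)$ so that the differential of $\rho$ is surjective. Then for every $b\in\K^{n-1}$ there is $a\in\K^{n-1}$ with $\theta(a+bt)\in O\psi$. Thus the image of the constant vectors $\K^{n-1}$ in $N/O\psi$ is stable under multiplication by $t$. By \eqref{Ngen}, it is all of $N/O\psi$. This gives $n-1\geq jc-j$, a contradiction. Hence (1) holds for general $\gamma$ in both cases.

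For (2), fix a nonzero $f\in I_X$ of degree at most $\gd X$. Write $\gamma=\gamma_0+bt$, where $\gamma_0$ has no linear term, and let $h$ be the leading form of $f(x+\gamma_0(t),t)$. The polynomial $f(x+\gamma(t),t)\in I_{X'}$ has leading form $h(x+bt,t)$. Its value at $(0,1)$ is $h(b,1)$, which is nonzero for general $b$. So we obtain (1) and (2) by choosing first $\gamma_0$ and then $b$ generally.

In (3), the second inequality is clear. Let $m=\dim X$. The preimage under $\sigma$ of a general affine subspace of codimension $m$ is defined by equations $y_i(x)=q_i(t)$ for $1\leq i\leq m$, with independent linear forms $y_i$ and $\deg q_i\leq\kappa$. It is a cylinder over a curve of degree at most $\kappa$ in $\A^{m+1}$. It meets $X$ in $\deg X'$ points, so B\'ezout's inequality gives $\deg X'\leq\kappa\deg X$.
\end{proof}

\section{Degree bounds for $n$ generators}

In this section, we prove the three theorems of the introduction.

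\begin{thmmain}\label{A}
Let $X\subsetneq\A^n$ be a smooth variety of degree $d$, and let $\delta=\gd X$. Then
\[
\gd_nX\leq\begin{cases}\min\{n^3d,\ 3n^3\delta^2\}&\text{if }\operatorname{char}\K=0,\\ \min\{n^5d,\ 3n^6\delta^2\}&\text{if }\operatorname{char}\K>0.\end{cases}
\]
\end{thmmain}

\begin{thmmain}\label{B}
Let $I\subseteq R$ be a nonzero ideal generated in degree at most $\delta$. Then $I$ contains $n$ polynomials of degree at most $(n+1)(\delta+1)^3$ whose common zero set is $V(I)$. If $I$ satisfies \eqref{FS}, then they can be chosen to generate $I$.
\end{thmmain}

\begin{thmmain}\label{C}
Let $\K=\CC$.
\begin{enumerate}
\item Let $X\subseteq\A^2$ consist of $d$ points whose $2d$ coordinates are algebraically independent over $\Q$. Then $\gd X\leq\lceil\sqrt{2d}\,\rceil$, while $\gd_2X\geq d/3$.
\item For all $n\geq3$ and $a\geq1$, there is a smooth irreducible curve $X\subseteq\A^n$ of degree $5$ with $a<\gd_{n-1}X<\infty$.
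\end{enumerate}
\end{thmmain}

The upper bounds rest on one proposition and two lemmas. The proposition removes the unwanted zeros, at a cost governed by the degree in $t$.

\begin{prop}\label{removal}
Let $I$ be a proper ideal with $\dim V(I)\leq n-2$. Suppose that $I$ is generated by a vector space $E$ of polynomials $f$ with $\deg f\leq D$ and $\deg_tf\leq\tau$, and that $E$ contains $g,gx_1,\dots,gx_{n-1},gt$ for some $g\neq0$. Then there are $F_1,\dots,F_n\in I$ with $V(F_1,\dots,F_n)=V(I)$ and
\[
\deg F_i\leq\tau^2\bigl((n+1)D-n\bigr).
\]
If $I$ satisfies \eqref{FS}, then they can be chosen to generate $I$.
\end{prop}

\begin{proof}
We may assume that $\tau$ is attained in $E$. Then $\tau\geq1$. Take $f_1,\dots,f_n$ and $Z$ as in Lemma \ref{general}. Since $X=V(I)$ and $Z$ are disjoint closed sets, we can write
\[
(f_1,\dots,f_n)=I'\cap I_Z\quad\text{with}\quad V(I')=X.
\]
Here $I'\subseteq I$, and $I'=I$ if \eqref{FS} holds. We construct $n$ generators of $I'$.

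We first separate the points of $Z$. Let $z=(a,s)\in Z$, and write
\[
f_i(x,t)=\sum_{j=1}^{n-1}m_{ij}(x)(x_j-a_j)+m_{in}(x,t)(t-s),\qquad m_{in}=\frac{f_i(x,t)-f_i(x,s)}{t-s},
\]
where all $m_{ij}$ have degree at most $D-1$. Only the last column of $(m_{ij})$ involves $t$. So the B\'ezoutian $B_z=\det(m_{ij})$ satisfies
\[
\deg B_z\leq n(D-1),\qquad\deg_tB_z\leq\tau-1.
\]
Its value at $z$ is the Jacobian determinant, which is nonzero. By Cramer's rule, $B_z\fm_z\subseteq(f_1,\dots,f_n)$. As $I'+\fm_z=R$, it follows that $B_z\in I'$. It also follows that $B_z$ vanishes on $Z\setminus\{z\}$.

Next we eliminate $t$. Let $h$ be a general linear combination of $f_1,\dots,f_n$. By (b) and (c) of Lemma \ref{general}, the polynomial $h(a,t)$ has degree $\tau$ and has no root in common with $B_z(a,t)$. Let $\rho_z\in A$ be the resultant of $h$ and $B_z$ with respect to $t$, taken with formal degrees $\tau$ and $\tau-1$. Then $\rho_z(a)\neq0$. Since $\rho_z\in(h,B_z)$, it belongs to $I'$ and vanishes on $Z\setminus\{z\}$. Put
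\[
e=\sum_{z\in Z}\frac{\rho_z}{\rho_z(\pi(z))}.
\]
Then
\[
e\in I'\cap A,\qquad e|_Z=1,\qquad\deg e\leq(\tau-1)D+\tau n(D-1).
\]

Finally, choose $t_0\in\K$ that is not the $t$-coordinate of any point of $Z$, and define
\[
F_i=f_i\bigl(x,\ t+e(x)(t_0-t)\bigr).
\]
We check locally that $(F_1,\dots,F_n)=I'$. The open set $\{e\neq1\}$ misses $Z$, so the $f_i$ generate $I'$ in $R[1/(1-e)]$. The substitution $t\mapsto(1-e)t+et_0$ is an automorphism of this ring that fixes $e$ and is the identity modulo $e$. It therefore preserves every ideal containing $e$. Hence the $F_i$ generate $I'$ on $\{e\neq1\}$.

At a point $(a,s)$ with $e(a)=1$, the ideal $I'$ is the unit ideal and $F_i(a,s)=f_i(a,t_0)$. The point $(a,t_0)$ is not in $X$ because $e(a)\neq0$, and it is not in $Z$ by the choice of $t_0$. So some $F_i$ is nonzero at $(a,s)$, and $(F_1,\dots,F_n)=I'$ everywhere.

For the degrees, we have
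\[
\deg F_i\leq D+\tau(\tau-1)D+\tau^2n(D-1)\leq\tau^2\bigl((n+1)D-n\bigr).\qedhere
\]
\end{proof}

It remains to find generators of small degree in $t$. Dividing arbitrary generators by a monic polynomial would raise their total degrees too much. Instead, we take the equation of a linear projection of $X$ to a hypersurface, move the center of projection away from $P$, and expand in the parameter of the motion.

\begin{lem}\label{chow}
Let $X\subseteq\A^n$ be a smooth variety of degree $d$ and dimension $m\leq n-2$ whose closure does not contain $P$. Suppose that every vertical line meets $X$ in a scheme of length at most $k$. Then $I_X$ is generated by polynomials $f$ with $\deg f\leq d$ and $\deg_tf\leq k$. Moreover, $I_X\cap A$ contains a nonzero element of degree at most $d$.
\end{lem}

\begin{proof}
Let $E$ be the space of $f\in I_X$ with $\deg f\leq d$ and $\deg_tf\leq k$. We show that $E$ generates $I_X$ at a given point, which we may take to be the origin. If $0\notin X$, we need $f\in E$ with $f(0)\neq0$. If $0\in X$, then $I_X/\fm_0I_X$ is the conormal space. So it is enough to fix a vector $\nu\notin T_0X$ and to find $f\in E$ with $\partial_\nu f(0)\neq0$. Let $L=\{x=0\}$, and let $\ell\leq k$ be the length of $L\cap X$.

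\smallskip
\noindent\textit{Step 1. The choice of a projection.} Let $\Lambda=\K[[\lambda]]$. For linear forms $y_1,\dots,y_m,w$ in $x$ and constants $a_1,\dots,a_m$, put
\[
Y_i=y_i+\lambda a_it,\qquad W=w+\lambda t.
\]
Choosing $y$, then $w$, and then $a$ generally, we can arrange the following.
\begin{itemize}
\item[(i)] The $y_i$ have no common zero on the part at infinity of $\overline X$. Indeed, this part has dimension $m-1$ and does not contain $P$.
\item[(ii)] The $y_i$ generate the ideal $(x_1,\dots,x_{n-1})\OO_{X,q}$ for all $q\in L\cap X$. Indeed, this ideal defines a finite subscheme of a line inside a smooth $m$-fold, so it has $m$ generators.
\item[(iii)] $w$ has no zero on the finite set $(X\cap\{y=0\})\setminus L$.
\item[(iv)] Using (ii), write $w=\sum b_iy_i$ in the semilocal ring of $X$ at $L\cap X$. Then $u=1-\sum a_ib_i$ is a unit of that ring.
\item[(v)] If $0\in X$, the determinants
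\[
J=\det\bigl(Y|_{T_0X}\bigr),\qquad\Delta=\det\bigl((Y,W)|_{T_0X\oplus\K\nu}\bigr),
\]
computed in a fixed basis of $T_0X$, are nonzero elements of $\K[\lambda]$. Indeed, at $\lambda=1$ the forms $Y_1,\dots,Y_m,W$ are general up to scalars.
\end{itemize}
The matrix of $(Y,W)$ is a constant matrix plus $\lambda$ times a matrix of rank one. Hence $\Delta$ has degree at most $1$ in $\lambda$.

\smallskip
\noindent\textit{Step 2. The equations.} Let $S$ be the homogeneous coordinate ring of $\overline X$, and let $x_0$ define the hyperplane at infinity. By (i) and Nakayama's lemma, $\Lambda\otimes_\K S$ is finite over $\Lambda[x_0,Y]$. So $C=\Lambda\otimes_\K R/I_X$ is finite over the polynomial ring $\Lambda[Y]$. Since $X$ is smooth and equidimensional, $C$ is locally free over $\Lambda[Y]$. Reduction modulo $\lambda$ shows that its rank is $d$.

Let $\chi(Y,T)\in\Lambda[Y,T]$ be the characteristic polynomial of multiplication by $W$ on $C$. It has total degree $d$ in $(Y,T)$, since it is the dehomogenized characteristic polynomial of an element of degree one of $\Lambda\otimes_\K S$. Expand
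\[
G=\chi(Y,W)=\sum_{j\geq0}\lambda^jG_j(x,t).
\]
By the Cayley--Hamilton theorem, all $G_j$ belong to $I_X$, and $\deg G_j\leq d$. The variable $t$ enters only through the product $\lambda t$, so $\deg_tG_j\leq j$. Thus $G_0,\dots,G_\ell\in E$.

\smallskip
\noindent\textit{Step 3. The order of vanishing in $\lambda$.} The algebra $B=C/(Y)$ is free of rank $d$ over $\Lambda$, and $\chi(0,T)$ is the characteristic polynomial of $W$ on $B$. As $\Lambda$ is complete, we have $B=B'\times B''$, where $B'$ is the product of the local factors at the points of $L\cap X$. By (iii), $W$ is a unit in $B''$. By (ii), $B'/\lambda B'$ is the coordinate ring of $L\cap X$. Hence $B'$ has rank $\ell$ and is generated by $t$ as a $\Lambda$-algebra. In $B'$ we have $y_i=-\lambda a_it$, so
\[
W=\lambda ut\quad\text{in }B'.
\]
Below, $\sim$ denotes equality up to a unit of $\Lambda$.

Suppose that $0\notin X$. Then $t$ is a unit in $B'$, and $G(0)=\chi(0,0)\sim\lambda^\ell$. So $G_\ell(0)\neq0$, as required. Applying this at a point whose vertical line misses $X$, we have $\ell=0$ and obtain a nonzero element $G_0\in I_X\cap A$.

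Suppose that $0\in X$. Evaluation at the origin is a homomorphism $B'\to\Lambda$ with $t\mapsto0$. Hence $B'=\Lambda[t]/(t\alpha)$ with $\alpha$ monic of degree $\ell-1$. The element $W$ acts as zero on $B'/tB'=\Lambda$, and it acts as $\lambda ut$ on $tB'\cong\Lambda[t]/(\alpha)$. Therefore
\[
\frac{\partial\chi}{\partial T}(0,0)\sim\det(\lambda ut\mid tB')\sim\lambda^{\ell-1}\alpha(0).
\]
The module $\Omega_{B/\Lambda}\otimes_B\Lambda$, taken at the origin, is isomorphic to $\Lambda/(\alpha(0))$. It is also the cokernel of the map $\Lambda^m\to\Lambda\otimes_\K T_0^*X$ given by $Y_1,\dots,Y_m$. Comparing Fitting ideals gives $\alpha(0)\sim J$.

The differential of $G$ at the origin equals $\frac{\partial\chi}{\partial T}(0,0)\,W$ plus a $\Lambda$-linear combination of the $Y_i$, and it vanishes on $T_0X$. Computing the determinant of $(Y,dG)$ on $T_0X\oplus\K\nu$ in two ways, we find
\[
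J\cdot\partial_\nu G(0)=\frac{\partial\chi}{\partial T}(0,0)\cdot\Delta.
\]
As $J\neq0$, this gives $\partial_\nu G(0)\sim\lambda^{\ell-1}\Delta$. Since $\Delta$ is a nonzero polynomial of degree at most $1$, the order of $\partial_\nu G(0)$ in $\lambda$ is at most $\ell$. Thus $\partial_\nu G_j(0)\neq0$ for some $j\leq\ell$.
\end{proof}

For the bound in terms of the generating degree, we use a variant of the classical subresultant construction.

\begin{lem}\label{subres}
Let $I$ be a proper ideal generated in degree at most $\delta$ with $\dim V(I)\leq n-2$. Suppose that $I$ contains a polynomial $f$ of degree $\delta$ in which $t^\delta$ has coefficient $1$, and that every vertical line meets $\operatorname{Spec}R/I$ in a scheme of length at most $k$. Then $I$ is generated by polynomials $h$ with $\deg h<3\delta^2$ and $\deg_th\leq k$. Moreover, $I\cap A$ contains a nonzero element of degree less than $3\delta^2$.
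\end{lem}

\begin{proof}
Multiply the given generators by $1,t,\dots,t^{\delta-1}$, and let $r_1,\dots,r_N$ be the remainders on division by $f$. They have degree at most $2\delta-1$, and they span the $A$-module $\{h\in I\mid\deg_th<\delta\}$.

Fix $a\in\A^{n-1}$. On the vertical line over $a$, the ideal $I$ is generated by a monic polynomial $p$ of degree $\ell\leq\min\{k,\delta\}$. The $r_i(a,t)$ span the multiples of $p$ of degree less than $\delta$. After renumbering, the matrix of coefficients of $t^\ell,\dots,t^{\delta-1}$ in $r_1,\dots,r_{\delta-\ell}$ therefore has a determinant $\Delta\in A$ with $\Delta(a)\neq0$. Cramer's rule gives the following elements of $I$:
\begin{itemize}
\item a polynomial $s=\Delta t^\ell+(\text{terms of lower degree in }t)$, where we take $s=f$ and $\Delta=1$ if $\ell=\delta$;
\item for each $i$, a polynomial $r_i'\in\Delta r_i+\sum_{j\leq\delta-\ell}Ar_j$ with $\deg_tr_i'<\ell$.
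\end{itemize}
All of them have degree at most $(\delta+1)(2\delta-1)<3\delta^2$.

They generate $I$ after inverting $\Delta$. Indeed, by division by $s$, it is enough to consider $h\in I[1/\Delta]$ with $\deg_th<\ell$. Write $h=\sum c_ir_i$ with $c_i\in A[1/\Delta]$. Then $h-\sum c_ir_i'/\Delta$ is an $A[1/\Delta]$-linear combination of $r_1,\dots,r_{\delta-\ell}$ of degree less than $\ell$ in $t$, so it is zero. As $a$ was arbitrary, the first assertion follows. For the second, choose $a$ with $\ell=0$ and take $s=\Delta$.
\end{proof}

We can now deduce the theorems.

\begin{proof}[Proof of Theorem \ref{A}]
If $X$ is a hypersurface, then $I_X$ is principal and $\gd_nX=d=\delta$. Otherwise, take $k\leq n-1$, $\kappa$, and $X'$ as in Lemma \ref{coordinates}. Then $\gd_nX\leq\kappa\gd_nX'$, and $I_{X'}$ satisfies \eqref{FS} because $X'$ is smooth.

Let $E$ be the space of $f\in I_{X'}$ with $\deg f\leq D$ and $\deg_tf\leq k$. For $D=\kappa d+1$, Lemma \ref{chow} shows that $E$ generates $I_{X'}$ and contains $g,gx_1,\dots,gx_{n-1},gt$ for some nonzero $g\in A$. For $D=3\kappa^2\delta^2$, the same follows from Lemma \ref{subres}, applied with $\kappa\delta$ in place of $\delta$. The monic polynomial needed there is the one of Lemma \ref{coordinates}(2), multiplied by a scalar and a power of $t$. Proposition \ref{removal} now gives
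\begin{equation}\label{precise}
\gd_nX\leq\kappa k^2\bigl((n+1)\kappa d+1\bigr),\qquad\gd_nX\leq3(n+1)\kappa^3k^2\delta^2.
\end{equation}
Since $k^2(n+2)\leq(n-1)^2(n+2)\leq n^3$, these numbers are at most $\kappa^2n^3d$ and $3\kappa^3n^3\delta^2$. We have $\kappa=1$ in characteristic zero and $\kappa<n$ in general, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Write $I=hI_1$, where $h$ is the greatest common divisor of the generators. Then $I_1$ is generated in degree at most $\delta_1=\delta-\deg h$. If $I_1=R$, the polynomial $h$ suffices. Otherwise $\dim V(I_1)\leq n-2$. Since $I\subseteq I_1$ and $I\cong I_1$ as modules, condition \eqref{FS} passes from $I$ to $I_1$.

Apply Proposition \ref{removal} to the space of all elements of $I_1$ of degree at most $\delta_1+1$, with $D=\tau=\delta_1+1$. The polynomials $hF_1,\dots,hF_n$ have the required properties, and their degrees are at most $\deg h+(n+1)(\delta_1+1)^3\leq(n+1)(\delta+1)^3$.
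\end{proof}

The proof of Theorem \ref{C}(1) adapts the method of two-forms that D. Mumford introduced for zero-cycles on surfaces (\cite{M1}). Here the form has a pole at infinity, and we count the conditions needed to cancel its contribution.

\begin{proof}[Proof of Theorem \ref{C}]
(1) The points impose independent conditions on curves of degree $\lceil\sqrt{2d}\,\rceil-1$. So their homogeneous ideal is $\lceil\sqrt{2d}\,\rceil$-regular, which gives the first assertion.

Let $x,y$ be the coordinates of $\A^2$, let $(x_i,y_i)$ be the points, and suppose that $I_X=(f,g)$. Let $\Gamma$ be the smooth projective model of the reduced curve $\{f=0\}$. The function $g$ is not identically zero on any component of $\Gamma$. Let $\mathcal D$ be the $\CC$-vector space of $\Q$-derivations of $\CC$. For $D_1,D_2\in\mathcal D$, choose extensions to the function field of each component of $\Gamma$, and consider the rational $1$-form
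\[
\eta=\frac1g\det\begin{pmatrix}D_1g&D_2g&dg\\ D_1x&D_2x&dx\\ D_1y&D_2y&dy\end{pmatrix}
\]
on $\Gamma$. Let $s$ be a formal parameter at a point of $\Gamma$. Two derivations from the function field to $\CC((s))$ that extend $D_j$ differ by a multiple of $d/ds$. Such a change adds a multiple of the third column to another column. So we may compute $\eta$ at this point by letting $D_1,D_2$ act coefficientwise on $\CC((s))$.

At $(x_i,y_i)$, the functions $f,g$ are local coordinates. Taking $s=g$, we see that the residue of $\eta$ is $D_1x_i\,D_2y_i-D_2x_i\,D_1y_i$. At the other points of $\Gamma$ over $\A^2$, the function $g$ is a unit and $\eta$ is regular.

At a point at infinity, let $e\geq1$ be the larger of the pole orders of $x$ and $y$. By symmetry and a choice of $s$, we may assume $x=s^{-e}$. Suppose that $D_1$ and $D_2$ kill the $2e+1$ coefficients of $s^{-e},\dots,s^e$ in $y$. Then $D_jx=0$, $\ord D_jy\geq e+1$, and $\ord(D_jg/g)\geq0$. As $\ord dx=-e-1$, the form $\eta$ is regular at this point.

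The numbers $e$ add up to at most $\deg f$. So the conditions at all points at infinity define a subspace $\mathcal D_0\subseteq\mathcal D$ of codimension at most $3\deg f$. By the residue theorem,
\[
\sum_{i=1}^d(D_1x_i\,D_2y_i-D_2x_i\,D_1y_i)=0\quad\text{for all }D_1,D_2\in\mathcal D_0.
\]
The map $\mathcal D\to\CC^{2d}$, $D\mapsto(Dx_i,Dy_i)_i$, is surjective by algebraic independence. The image of $\mathcal D_0$ thus has dimension at least $2d-3\deg f$, and it is isotropic for the standard symplectic form. Hence $2d-3\deg f\leq d$, that is, $\deg f\geq d/3$.

(2) Fix a smooth projective curve $\Gamma$ of genus $2$ with canonical class $K$. For $v\in\Z^5$ with $\sum v_i=2$, let
\[
Y_v=\Bigl\{(p_1,\dots,p_5)\in\Gamma^5\Bigm|\textstyle\sum v_ip_i\text{ is linearly equivalent to }K\Bigr\}.
\]
This is a proper closed subset of $\Gamma^5$, since some $v_i$ is nonzero.

We claim that the union of all $Y_v$ is Zariski dense. The Jacobian of $\Gamma$ has countably many closed subgroups, and the difference map from $\Gamma^2$ to the Jacobian is surjective. So for a dense set of pairs $(p_3,p_4)$, the classes $K-N(p_3-p_4)$ with $N\in\Z$ are dense in $\operatorname{Pic}^2\Gamma$. The sum map $\Gamma^2\to\operatorname{Pic}^2\Gamma$ is a surjective morphism of irreducible surfaces. Hence the pairs $(p_1,p_2)$ whose sum is one of these classes are dense in $\Gamma^2$. Thus the union of the sets $Y_{(1,1,N,-N,0)}$ is already dense.

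Only finitely many $v$ satisfy $v_i\leq na$ for all $i$. So we can choose five distinct points such that $(p_1,\dots,p_5)$ lies in some $Y_v$, but in no $Y_v$ with all $v_i\leq na$. The linear system $|p_1+\dots+p_5|$ embeds $X=\Gamma\setminus\{p_1,\dots,p_5\}$ in $\A^3$ as a smooth curve of degree $5$ with trivial canonical bundle. A smooth curve in $\A^3$ with trivial canonical bundle has an ideal generated by two elements (\cite{Se}, \cite{MT}). Regarding $\A^3$ as a coordinate subspace of $\A^n$, we get $\gd_{n-1}X<\infty$.

Suppose that $I_X$ has $n-1$ generators of degree at most $a$. The signed maximal minors of their Jacobian matrix define a nowhere vanishing vector field $\xi$ on $X$, whose components have degree at most $na$. Let $\omega$ be the dual $1$-form. Its divisor on $\Gamma$ has the form $\sum v_ip_i$. For each $i$, choose a coordinate function $x$ with a simple pole at $p_i$. From $dx=\xi(x)\,\omega$ we get $v_i=-2-\ord_{p_i}\xi(x)\leq na$. This contradicts the choice of the points.
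\end{proof}

\begin{rem}
The bounds \eqref{precise} improve as the codimension grows. If $n\geq2\dim X+2$, then $k=\kappa=1$, so $\gd_nX\leq(n+1)d+1$ in every characteristic.
\end{rem}

\begin{exmp}
The substitution in Proposition \ref{removal} can be seen in a small case. The polynomials $x^2-x$ and $t-x$ generate the ideal $(x,t)$ at the origin, but they also vanish at $(1,1)$. With $e=x$ and $t_0=0$, they become $x^2-x$ and $(1-x)t-x$. The second polynomial is now equal to $-1$ on the whole line $x=1$, and the two polynomials generate $(x,t)$.
\end{exmp}

\section{Questions}

Theorem \ref{A} settles the growth of $\gd_nX$ in the degree, but it does not determine the best dependence on $n$. One factor of $n$ comes from the B\'ezoutian, and the others come from the lengths of the fibers of the projection. We have no example showing that any of them is needed.

\begin{question}
Is there an absolute constant $C$ such that $\gd_nX\leq C\deg X$ for all $n$ and all smooth varieties $X\subsetneq\A^n$?
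\end{question}

For singular schemes, the fibers of a general projection can be long, and this accounts for the exponent $3$ in Theorem \ref{B}. By Theorem \ref{C}(1), the best exponent for generating ideals that satisfy \eqref{FS} is at least $2$.

\begin{question}
Does Theorem \ref{B} hold with a bound that is quadratic in $\delta$ and polynomial in $n$?
\end{question}

\end{document}
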